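# Three-dimensional Gray manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify Gray manifolds of dimension three: locally, among complete manifolds, and among compact manifolds. In particular, a compact three-manifold carries a Gray metric if and only if it is modelled on a Thurston geometry other than Sol.

*MS Classification:* 53C25, 53C20, 57K35. *Key words and phrases:* Gray manifold, Killing tensor, Cotton tensor, Thurston geometry.

**0. Introduction.** Let $\rho$ and $\tau$ be the Ricci tensor and the scalar curvature of an $n$-dimensional Riemannian manifold $(M,g)$. One calls $(M,g)$ a *Gray manifold*, or an $\mathcal{AC}^\perp$-manifold, when
$$(\nabla_X\rho)(X,X)=\tfrac{2}{n+2}\,(X\tau)\,g(X,X)\qquad\text{for every }X\in TM .$$
This weakening of the Einstein equation goes back to Gray [G], and Besse [Bes, Chapter 16] raised the problem of finding its compact solutions. For $n=2$ the condition is empty. For $n\ge4$ the solutions include all Einstein metrics, and classifications are known under extra hypotheses. Jelonek [J-2] treated compact conformally Kähler Gray manifolds whose Ricci tensor is Hermitian, has two eigenvalues, and has a totally geodesic eigendistribution of rank two. The Kähler case was studied in [A-C-G-T].

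For $n=3$ several special cases are known. Pedersen and Tod [P-T] proved that the solutions with constant $\tau$ are locally homogeneous. Berndt [Be] described the conformally flat solutions locally. Tod [T] classified compact Einstein–Weyl three-manifolds, whose Gauduchon metrics are Gray metrics [J-1]. Clément and Nouicer [C-N] integrated the equation in Lorentzian signature, assuming two commuting Killing fields.

Here we solve Besse's problem for $n=3$, with no additional hypothesis. We show that every three-dimensional Gray metric has, on a dense open set, one of the two local forms
$$g=\frac{|dx|^2}{Q},\qquad Q\text{ a quadratic form in }1,x_1,x_2,x_3,|x|^2,\tag{0.1}$$
$$g=\frac{ds^2}{\det h}+\sum_{a,b=1}^2h_{ab}\,dx^adx^b,\qquad h=h_0+h_1s+h_2s^2,\tag{0.2}$$
where the $h_i$ are constant symmetric matrices (Theorem 4.3). We then list all complete simply connected Gray three-manifolds (Theorem 6.1). A compact one is either locally homogeneous, or is covered by a member of one of four explicit families (Theorem 7.1). Three of the families are conformally flat and live on $S^3$, $\mathbb R\times S^2$ and $H^2\times\mathbb R$. The fourth is a four-parameter family of torus-invariant metrics on $S^3$. As a consequence, the compact three-manifolds with a Gray metric are exactly the geometric ones not of type Sol. Those with a Gray metric of nonconstant scalar curvature are exactly the lens spaces, the prism manifolds, and the manifolds of type $S^2\times\mathbb R$ or $H^2\times\mathbb R$ (Theorem 7.2).

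The family (0.2) is the Riemannian form of the solution in [C-N], and Tod's metrics occur in it with $\det h_2=0$. The functions $Q$ in (0.1) form the kernel of a well-known conformally invariant operator [C-G-H]. The main point of the paper is that no other solutions exist. This rests on two facts proved in Section 2: the Cotton tensor of a Gray three-manifold is itself a Killing tensor, and it Poisson-commutes with $\rho-\frac25\tau g$. The second fact is algebraic in the Ricci eigenframe, and it forces two commuting Killing fields to exist unless the metric is conformally flat.

**1. Killing tensors in dimension three.** Throughout, $M$ is a connected smooth three-manifold without boundary, with metric $g=\langle\cdot,\cdot\rangle$. We identify symmetric bilinear forms with endomorphisms, extend tensors complex-multilinearly, and choose an orientation for local computations. Put
$$\hat XY=X\times Y,\qquad (X\odot Y)Z=\langle X,Z\rangle Y+\langle Y,Z\rangle X,\qquad G=\rho-\tfrac\tau2\operatorname{id}.$$
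The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is
$$R(X,Y)=\widehat{G(X\times Y)}.\tag{1.1}$$
For a symmetric trace-free $B$ we have
$$B(X\times Y)=-BX\times Y-X\times BY,\qquad [\hat X,B](Z,Z)=2\det(Z,X,BZ).\tag{1.2}$$
The second formula holds for every symmetric $B$. In an oriented orthonormal basis,
$$[\hat e_1,B]=\begin{pmatrix}0&-B_{13}&B_{12}\\-B_{13}&-2B_{23}&B_{22}-B_{33}\\B_{12}&B_{22}-B_{33}&2B_{23}\end{pmatrix},\quad
[\hat e_2,B]=\begin{pmatrix}2B_{13}&B_{23}&B_{33}-B_{11}\\B_{23}&0&-B_{12}\\B_{33}-B_{11}&-B_{12}&-2B_{13}\end{pmatrix},\tag{1.3}$$
and $[\hat e_3,B]$ is obtained by cyclic permutation. A symmetric tensor $S$ is *Killing* if $(\nabla_XS)(X,X)=0$ for all $X$.

**Lemma 1.1.** *A symmetric tensor $S$ is Killing if and only if*
$$\nabla_XS=[\hat X,c]+v\odot X-2\langle v,X\rangle\operatorname{id}\tag{1.4}$$
*for a symmetric trace-free tensor $c$ and a vector field $v$. These are unique, and $v=-\frac14\nabla\operatorname{tr}S$.*

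*Proof.* By (1.2), the right-hand side vanishes on $(X,X)$. Its trace is $-4\langle v,X\rangle$, so it determines $v$, and then $c$ by (1.3). The pairs $(c,v)$ form a space of dimension $8$. The values of $\nabla S$ allowed by the Killing equation form a space of dimension $18-10=8$. ♢

**Lemma 1.2.** *Let $F$ be a symmetric tensor with $(\nabla_mF)(m,m)=0$ for all complex null vectors $m$. Then $(\nabla_XF)(X,X)=\alpha(X)|X|^2$, where $5\alpha=2\operatorname{div}F+d\operatorname{tr}F$. In particular, $M$ is a Gray manifold if and only if $(\nabla_m\rho)(m,m)=0$ for all null $m$.*

*Proof.* A cubic form that vanishes on the null cone is divisible by $|X|^2$. Polarizing and taking a trace gives $\alpha$. For $F=\rho$ use $2\operatorname{div}\rho=d\tau$. ♢

From now on $M$ is a Gray manifold, unless stated otherwise. We put $S=\rho-\frac25\tau\operatorname{id}$, which is a Killing tensor, and define $c,v$ by (1.4). Then $\operatorname{tr}S=-\tau/5$, $v=\frac1{20}\nabla\tau$, and
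$$G=S-\tfrac{\tau}{10}\operatorname{id},\qquad \nabla_XG=[\hat X,c]+v\odot X-4\langle v,X\rangle\operatorname{id}.\tag{1.5}$$
The Schouten tensor $P=\rho-\frac\tau4\operatorname{id}$ satisfies $\nabla_XP=[\hat X,c]+v\odot X+\langle v,X\rangle\operatorname{id}$. By (1.2),
$$(\nabla_XP)Y-(\nabla_YP)X=-3c(X\times Y).$$
Thus $c$ is a constant multiple of the Cotton–York tensor. So $\operatorname{div}c=0$, and $c\equiv0$ exactly when $M$ is conformally flat.

**Lemma 1.3.** *A Gray metric is real-analytic in harmonic coordinates.*

*Proof.* Let $\mathcal D$ be the symmetrized covariant derivative. The pair $(g,S)$ solves the analytic second-order system $\rho=S-2(\operatorname{tr}S)g$, $\mathcal D^*\mathcal DS=0$. The first equation contains no derivatives of $S$, and in harmonic coordinates it is elliptic in $g$ [D-K]. The second is elliptic in $S$, because $\mathcal D$ has injective symbol. The principal symbol of the system is therefore block triangular and invertible. Smooth solutions of analytic elliptic systems are analytic [M]. ♢

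**2. The Cotton tensor of a Gray manifold.**

**Proposition 2.1.** *The tensor $c$ is Killing. Hence there is a symmetric trace-free tensor $b$ with*
$$\nabla_Xc=[\hat X,b].\tag{2.1}$$

*Proof.* Every nonzero null vector is a multiple of $m=e_1+ie_2$ for some oriented orthonormal basis, and $m\times e_3=im$. For $Y\in\operatorname{span}\{m,e_3\}$, differentiating (1.4) gives
$$(\nabla^2_{X,Y}S)(m,m)=2\langle m\times Y,(\nabla_Xc)m\rangle .$$
The Ricci identity and (1.1) now yield
$$2i(\nabla_mc)(m,m)=[R(m,e_3),S](m,m)=2i\det(m,Gm,Sm).$$
This is zero, since $G-S$ is a multiple of the identity. As $c$ is trace-free and divergence-free, Lemma 1.2 shows that it is Killing. Lemma 1.1 gives (2.1). ♢

For symmetric $F$, symmetric trace-free $B$ and a fixed vector $Z$, put $F\times B=\sum_iFe_i\times Be_i$ and
$$\beta(F,B)=B(Z\times FZ)+FZ\times BZ+F(Z\times BZ)-\tfrac13|Z|^2\,F\times B .$$

**Lemma 2.2.** *Let $B,B'$ be symmetric trace-free tensors with $\nabla_XB=[\hat X,B']$. Then*
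$$(\nabla_ZB')Z=G(BZ\times Z)-\tfrac13\langle G\times B,Z\rangle Z,\tag{2.2}$$
$$(\nabla_YB')(Z,Z)=\langle Y,\beta(G,B)\rangle .\tag{2.3}$$

*Proof.* The Ricci identity for $B$ reads $[\hat Y,\nabla_ZB']-[\hat Z,\nabla_YB']=[R(Z,Y),B]$. Evaluating it on $(Z,Z)$ gives
$$\langle Z\times Y,(\nabla_ZB')Z\rangle=\langle Z\times Y,G(BZ\times Z)\rangle\qquad\text{for all }Y.$$
So the quadratic map $Z\mapsto(\nabla_ZB')Z-G(BZ\times Z)$ is everywhere proportional to $Z$. It therefore equals $\langle w,Z\rangle Z$ for some vector $w$.

Polarize this identity in $Y,Z$, take the inner product with $Z$, and subtract $\langle(\nabla_ZB')Z,Y\rangle$. The result is
$$(\nabla_YB')(Z,Z)=\big\langle Y,\;B(Z\times GZ)+GZ\times BZ+G(Z\times BZ)+|Z|^2w\big\rangle .$$
The trace in $Z$ gives $0=G\times B+3w$. ♢

**Proposition 2.3.** *For every tangent vector $Z$,*
$$\det(Z,SZ,bZ)=\langle v,Z\rangle\,c(Z,Z)-|Z|^2c(v,Z).\tag{2.4}$$

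By (1.4) and (2.1), this says that $(\nabla_{SZ}c)(Z,Z)=(\nabla_{cZ}S)(Z,Z)$. In other words, the first integrals of the geodesic flow defined by $S$ and $c$ Poisson-commute.

*Proof.* Let $\Pi(Z)$ be the left-hand side of (2.4) minus the right-hand side. In $\Pi$ we may replace $S$ by $G$. Take an oriented orthonormal basis and let $Z=e_3$. The first two components of $\beta(F,B)$ are given by
$$\begin{aligned}3\beta_1&=4F_{13}B_{12}+2F_{12}B_{13}-F_{23}(5B_{11}+B_{22})-B_{23}(3F_{11}+F_{22}+2F_{33}),\\
3\beta_2&=-4F_{23}B_{12}-2F_{12}B_{23}+F_{13}(B_{11}+5B_{22})+B_{13}(F_{11}+3F_{22}+2F_{33}).\end{aligned}$$
Put
$$p=G_{13}b_{23}-G_{23}b_{13},\qquad r=v_1c_{13}+v_2c_{23},\qquad u=\langle G\times b,e_3\rangle .$$
Then $\Pi(e_3)=p+r$ and $u=p+b_{12}(G_{11}-G_{22})-G_{12}(b_{11}-b_{22})$.

The Ricci identity gives $(\nabla^2_{e_1,e_2}b-\nabla^2_{e_2,e_1}b)(e_3,e_3)=2p$. Differentiating (2.3) with $B=c$ and $B'=b$, we can write this as
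$$\beta_2(G,\nabla_{e_1}c)-\beta_1(G,\nabla_{e_2}c)+\beta_2(\nabla_{e_1}G,c)-\beta_1(\nabla_{e_2}G,c)=2p.\tag{2.5}$$
We insert (1.5) and (2.1). By (1.3), the terms that occur are
$$\begin{aligned}
3\beta_2(G,[\hat e_1,b])-3\beta_1(G,[\hat e_2,b])&=-14p+2G_{12}(b_{11}-b_{22})-2b_{12}(G_{11}-G_{22})\\&=-12p-2u,\\
3\beta_2([\hat e_1,c],c)=3\beta_1([\hat e_2,c],c)&=3c_{12}c_{33},\\
3\beta_2(v\odot e_1-4v_1\operatorname{id},c)&=-22v_1c_{13}-2v_2c_{23}+v_3(c_{11}+5c_{22}),\\
3\beta_1(v\odot e_2-4v_2\operatorname{id},c)&=2v_1c_{13}+22v_2c_{23}-v_3(5c_{11}+c_{22}).
\end{aligned}$$
The difference of the last two lines is $-24r-6v_3c_{33}=-18r-6c(v,e_3)$. Hence (2.5) becomes
$$18(p+r)+2u+6c(v,e_3)=0.\tag{2.6}$$
The Laplacian of the cubic polynomial $\Pi$ on $T_xM$ is $\Delta\Pi=2\langle G\times b,Z\rangle+6c(v,Z)$. Since $e_3$ is an arbitrary unit vector, (2.6) means that $18\Pi+|Z|^2\Delta\Pi=0$. Applying $\Delta$ gives $28\Delta\Pi=0$, and so $\Pi=0$. ♢

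**3. Eigenvalues of the Ricci tensor.** In this section $e_1,e_2,e_3$ is an oriented orthonormal eigenbasis of $S$, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$.

**Lemma 3.1.** *If $\lambda_1=\lambda_2\ne\lambda_3$ on an open set, then on that set*
$$c_{12}=0,\qquad c_{11}=c_{22},\qquad c_{13}=v_2,\qquad c_{23}=-v_1.\tag{3.1}$$

*Proof.* We have $S=\lambda_1\operatorname{id}+(\lambda_3-\lambda_1)e_3\otimes e_3$. So the restriction of the form $\nabla_XS$ to $e_3^\perp$ is a multiple of the metric. Apply (1.4) and (1.3) with $X=e_3$ and $X=e_1$. ♢

Let $E(\kappa,\theta)$ denote the complete simply connected three-manifold that has a unit Killing field $\xi$ with $\nabla_X\xi=\theta X\times\xi$, $\theta$ constant, whose orbit space has constant curvature $\kappa$. These spaces are homogeneous. They are $\mathbb R^3$, $S^2\times\mathbb R$, $H^2\times\mathbb R$, the Berger spheres, $\mathrm{Nil}$ and $\widetilde{SL}_2\mathbb R$. The next statement is due to Pedersen and Tod [P-T]; Section 2 gives a short proof.

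**Proposition 3.2.** *If $\tau$ is constant, then $M$ has constant curvature, or a dense open subset of $M$ is locally isometric to spaces $E(\kappa,\theta)$.*

*Proof.* Here $v=0$. Let $S_0$ be the trace-free part of $S$, so that $G=S_0-\frac\tau6\operatorname{id}$ and $G\times S_0=0$. Apply (2.2) with $B=S_0$, $B'=c$. With (2.1) and (1.2) we get
$$Z\times bZ=G(S_0Z\times Z)=Z\times\big(S_0^2+\tfrac\tau6S_0\big)Z .$$
Thus $b-S_0^2-\frac\tau6S_0$ is a multiple of the identity, and (2.4) becomes $\det(Z,S_0Z,S_0^2Z)=0$. So $S$ has a repeated eigenvalue at every point.

If $S_0\not\equiv0$, then by analyticity $\lambda_1=\lambda_2\neq\lambda_3$ on a dense open set. There $c$ is diagonal with $c_{11}=c_{22}$, by (3.1). Consequently $X\lambda_i=2\det(e_i,X,ce_i)=0$ and
$$(\lambda_1-\lambda_3)\nabla_Xe_3=-[\hat X,c]e_3=(c_{11}-c_{33})X\times e_3 .$$
Hence $\nabla_Xe_3=\theta X\times e_3$, and $e_3$ is a unit Killing field. The function $\theta$ is locally constant because $2\theta^2=\rho(e_3,e_3)$. By O'Neill's formula the local orbit space has the constant curvature $3\theta^2-G_{33}$. ♢

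**Proposition 3.3.** *Suppose that $\tau$ is not constant and $M$ is not conformally flat. Then each point of a dense open set has coordinates in which $g=dt^2+\sum h_{ab}(t)\,dx^adx^b$.*

*Proof.* We work on the open set where $v\ne0$, $c\ne0$ and the multiplicities of $S$ are locally constant. It is dense by Lemma 1.3. On it $S$ is not a multiple of the identity, by Schur's lemma. Put $N=v/|v|$.

*Step 1. $N$ is an eigenvector of $S$ and of $c$, and $S$ has two distinct eigenvalues on $N^\perp$.*

Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The coefficient of $Z_i^3$ in (2.4) gives
$$c_{ij}v_j+c_{ik}v_k=0.\tag{3.2}$$
Using this, the coefficients of $Z_iZ_j^2$ and $Z_iZ_k^2$ give
$$(\lambda_j-\lambda_i)b_{jk}=v_i(c_{jj}-c_{ii})+2v_jc_{ij},\qquad(\lambda_i-\lambda_k)b_{jk}=v_i(c_{kk}-c_{ii})+2v_kc_{ik}.$$
Write $\sigma_{ij}=\sigma_{ji}=(c_{jj}-c_{ii})/(\lambda_j-\lambda_i)$ when $\lambda_i\neq\lambda_j$. If $\lambda_i$ is simple, eliminating $b_{jk}$ yields
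$$v_i(\sigma_{ij}+\sigma_{ik})+\frac{2v_jc_{ij}}{\lambda_j-\lambda_i}+\frac{2v_kc_{ik}}{\lambda_k-\lambda_i}=0.\tag{3.3}$$

Assume first that all eigenvalues are simple, and suppose that two components of $v$ are nonzero, say $v_1v_2\ne0$. By (3.2), the three numbers $c_{ij}v_iv_j$ have pairwise sums zero, so they vanish. Thus $c_{12}=0$, and $c_{13}=c_{23}=0$ if $v_3\ne0$. If $v_3=0$, then (3.2) and (3.3) with $i=3$ are independent homogeneous equations for $v_1c_{13}$ and $v_2c_{23}$. So $c$ is diagonal in either case.

Now (3.3) with $i=1,2$ gives $\sigma_{13}=\sigma_{23}=-\sigma_{12}$. The first equality says that the three points $(\lambda_i,c_{ii})$ are collinear, so $\sigma_{12}=\sigma_{13}$ as well. All three slopes vanish and $c=0$, a contradiction. Hence $v$ is parallel to some $e_k$, and (3.2) shows that $e_k$ is an eigenvector of $c$.

Assume next that $\lambda_1=\lambda_2\neq\lambda_3$. At a given point, rotate $e_1,e_2$ so that $v_2=0$. By (3.1), $c_{12}=c_{13}=0$ and $c_{23}=-v_1$. Then (3.2) with $i=2$ gives $v_1v_3=0$. If $v_1=0$, then $c$ is diagonal with $c_{11}=c_{22}$, and (3.3) with $i=3$ gives $c=0$, which is excluded. So $v=v_1e_1$, and the claim follows.

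*Step 2. $N$ is an eigenvector of $b$.*

For $Z\perp N$ the right-hand side of (2.4) vanishes. Unless $Z$ is an eigenvector of $S$, the vector $Z\times SZ$ is a nonzero multiple of $N$. Thus $\langle bZ,N\rangle=0$ for a dense set of $Z\in N^\perp$, and hence for all of them.

*Step 3. $\nabla_NN=0$.*

Write $SN=\lambda N$ and $cN=\mu N$. By (1.4), (2.1) and Step 2, $X\lambda=(\nabla_XS)(N,N)=0$ and $X\mu=(\nabla_Xc)(N,N)=0$. Put $T=S-\lambda\operatorname{id}$ and $C=c-\mu\operatorname{id}$. Differentiating $TN=0$ gives
$$T\nabla_XN=C(X\times N)-\langle v,N\rangle\big(X-\langle X,N\rangle N\big).\tag{3.4}$$
Let $\eta=\nabla_NN$. Then $T\eta=0$ by (3.4). Differentiating $CN=0$ gives $C\eta=-N\times bN=0$. Now put $X=\eta$ in (3.4) and take the inner product with $\eta$. We get $|v||\eta|^2=0$.

It follows that locally $g=dt^2+h_t$, where $N=\partial_t$ and $\tau$ depends only on $t$. In particular $|v|$ is constant on each level surface $\Sigma$ of $t$.

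*Step 4. Each $\Sigma$ is flat and has parallel shape operator $A=\nabla N|_{T\Sigma}$.*

The tensors $c$ and $b$ preserve $T\Sigma$. So for $X,Y$ tangent to $\Sigma$,
$$(\nabla_XT)(Y,Y)=2\det(Y,X,cY)=0,\qquad(\nabla_XC)(Y,Y)=2\det(Y,X,bY)=0 .$$
Since $TN=CN=0$, the restrictions of $T$ and $C$ are parallel on $\Sigma$. As $T$ has distinct eigenvalues there, $\Sigma$ is flat. Choose a parallel orthonormal frame of $\Sigma$ in which $T=\operatorname{diag}(t_1,t_2)$ with $t_1\ne0$.

By (3.4), $TA$ is parallel on $\Sigma$ and has trace $-2|v|$. If $t_2\ne0$, then $A$ is parallel. If $t_2=0$, then $A_{11}$ and $A_{12}$ are constant on $\Sigma$, and $t_1A_{11}=-2|v|\neq0$. The Gauss equation gives $\det A=G(N,N)=\lambda-\tau/10$, which is constant on $\Sigma$. So $A_{22}$ is constant too.

Finally, $\partial_th_t=2h_t(A\cdot,\cdot)$ is $h_t$-parallel. Hence the Levi-Civita connection of $h_t$ does not depend on $t$. In affine coordinates $x^1,x^2$ for this flat connection, the coefficients of $h_t$ depend only on $t$. ♢

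**4. Solutions of the Gray equation.** In the two cases that remain, the equation becomes linear.

**The case of two Killing fields.** Let $g=dt^2+\sum h_{ab}(t)dx^adx^b$ be any metric of this form. Put $D=\det h$ and define $s$ by $ds=\sqrt D\,dt$. A dot denotes $d/ds$, and $h^*$ is the adjugate of the matrix $h$.

**Proposition 4.1** (compare [C-N]). *The metric $g=ds^2/D+\sum h_{ab}(s)dx^adx^b$ is a Gray metric if and only if $h=h_0+h_1s+h_2s^2$. In that case*
$$\dot\tau=-\tfrac56\,d^3D/ds^3,\tag{4.1}$$
*and $g$ is conformally flat if and only if $h_1,h_2$ are linearly dependent.*

*Proof.* Let $N=\partial_t$. The level surfaces of $t$ are flat and have the parallel shape operator $A=\frac1{2\sqrt D}h^*\dot h$. So $N$ is an eigenvector of $\rho$, with eigenvalue $\rho_0$, say. On $N^\perp$,
$$\rho=-\partial_tA-(\operatorname{tr}A)A=-\tfrac12\big(h^*\ddot h+\det\dot h\,\operatorname{id}\big).$$
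The Gauss equation $G(N,N)=\det A=\frac14\det\dot h$ then gives $\rho_0=-\frac12\big(\det\dot h+\operatorname{tr}(h^*\ddot h)\big)$. Therefore $\rho-\rho_0\operatorname{id}=\frac12\ddot h^*h$ on $N^\perp$. In terms of the Killing fields $\xi_a=\partial/\partial x^a$,
$$\rho=\rho_0\operatorname{id}+\sum K^{ab}\xi_a\otimes\xi_b,\qquad K=\tfrac12\ddot h^* .$$
For null $m$ we get $(\nabla_m\rho)(m,m)=ds(m)\sum\dot K^{ab}\langle\xi_a,m\rangle\langle\xi_b,m\rangle$. By Lemma 1.2, $g$ is a Gray metric exactly when $\dot K=0$.

Now let $h$ be quadratic. We have $\tau=-\frac32\det\dot h-\operatorname{tr}(h^*\ddot h)$, so $\dot\tau=-\frac52\operatorname{tr}(\dot h^*\ddot h)$. This is (4.1).

The field $v$ is parallel to $N$, and $\nabla_NN=0$. Differentiating $SN=\lambda N$ along $N$ and using (1.4) gives $N\times cN=0$. Hence the derivation of (3.4) applies. It shows that $c=0$ if and only if $TA=\frac14\sqrt D\,\ddot h^*\dot h$ is a multiple of the identity. This happens exactly when the symmetric matrices $\dot h,\ddot h$ are linearly dependent. ♢

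**The conformally flat case.**

**Proposition 4.2.** *On a connected open subset of $\mathbb R^3$, the metric $|dx|^2/Q$ is a Gray metric if and only if $Q$ is a quadratic form in $1,x_1,x_2,x_3,|x|^2$.*

*Proof.* Put $\Omega=\sqrt Q$. Then $\rho=\Omega^{-1}\operatorname{Hess}\Omega$ modulo $g$, where the Hessian is Euclidean. For a constant null vector $m$ we have $\nabla_mm=-2\Omega^{-1}\Omega_m\,m$. Hence
$$(\nabla_m\rho)(m,m)=\frac{\Omega\Omega_{mmm}+3\Omega_m\Omega_{mm}}{\Omega^2}=\frac{Q_{mmm}}{2Q}.$$
So the Gray condition is $Q_{ijk}=\delta_{ij}w_k+\delta_{jk}w_i+\delta_{ki}w_j$ for some functions $w_i$.

For $i\ne l$, the equality of mixed fourth derivatives gives $3\partial_lw_i=\partial_iw_l$ and $\partial_iw_i=\partial_lw_l$. Exchanging $i$ and $l$ shows that $\partial_lw_i=0$. Thus $w=\alpha x+w_0$ with $\alpha,w_0$ constant. It follows that $Q$ is a combination of $|x|^4$, the $|x|^2x_i$ and polynomials of degree at most two. Conversely, such functions have degree at most two along null lines. ♢

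**Theorem 4.3.** *A Riemannian three-manifold is a Gray manifold if and only if, on a dense open subset, its metric has locally the form (0.1) or (0.2).*

*Proof.* These metrics are Gray metrics, and the Gray equation passes to the closure of a set. For the converse, note that $E(\kappa,\theta)$ is locally
$$\frac{ds^2}{f}+f\,dx^2+(dy+2\theta s\,dx)^2,\qquad f=1-\kappa s^2,$$
which has the form (0.2). Now apply Propositions 3.2, 3.3, 4.1 and 4.2. ♢

**5. Construction of complete Gray manifolds.**

**The conformally flat case.** Let $\Lambda$ be the Lorentz form on $\mathbb R^{4,1}$, and view $S^3$ as the set of its null lines. A quadratic form $Q$ on $\mathbb R^{4,1}$ defines on $\{Q>0\}\subset S^3$ the metric
$$g_Q=\Lambda(dX,dX)/Q(X),$$
where $X$ is any local section of the null cone. It depends only on $Q$ modulo $\Lambda$. The section $X=\big(x,\frac{1-|x|^2}2,\frac{1+|x|^2}2\big)$ shows that the metrics $g_Q$ are locally the metrics (0.1).

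**Proposition 5.1.** *The complete simply connected conformally flat Gray three-manifolds are the hyperbolic spaces and the following, where the metrics in the numerators are the standard ones and $y$ denotes a point of the unit sphere:*
$$S^3,\qquad g=\frac{g_{S^3}}{a_1y_1^2+a_2y_2^2+a_3y_3^2+a_4y_4^2},\qquad a_i>0;\tag{5.1}$$
$$\mathbb R\times S^2,\qquad g=\frac{dt^2+g_{S^2}}{a_1y_1^2+a_2y_2^2+a_3y_3^2},\qquad a_i>0;\tag{5.2}$$
$$H^2\times\mathbb R,\qquad g=\frac{g_{H^2}+dt^2}{a_1\cos^2t+a_2\sin^2t},\qquad a_i>0;\tag{5.3}$$
$$\mathbb R^3,\qquad g=\frac{|dx|^2}{1+a_1x_1^2+a_2x_2^2+a_3x_3^2},\qquad a_i\ge0.\tag{5.4}$$
*In (5.1)–(5.3), $\tau$ is constant only if all the $a_i$ are equal.*

*Proof.* Let $M$ be such a manifold and let $\delta:M\to S^3$ be its conformal developing map [K]. By Proposition 4.2, locally $g=\delta^*g_Q$. The class of $Q$ modulo $\Lambda$ is locally constant, hence constant. So $\delta$ is a local isometry into a component $U$ of $\{Q>0\}$. As $M$ is complete, $\delta$ is a covering and $U$ is complete.

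If $U=S^3$, then $Q$ is positive on the null cone minus the origin. By Finsler's lemma [F], some $Q+\alpha\Lambda$ is positive definite. So $Q$ and $\Lambda$ are simultaneously diagonalizable. Removing the timelike coefficient of $Q$ with a multiple of $\Lambda$ gives (5.1).

Otherwise let $[X]\in\partial U$. If $Q$ vanished there only to first order along $S^3$, this point would be at finite distance. Hence $X$ is an eigenvector of $Q$ with respect to $\Lambda$. Distinct null lines are never orthogonal, so the eigenvalue is the same for all boundary points, and we may assume that it is $0$. Put $W=\ker Q$ and let $\mathcal Z$ be the set of null lines in $W$. Then $\partial U\subset\mathcal Z$, so $U$ is a component of $S^3\setminus\mathcal Z$.

If $\mathcal Z$ is a point, place it at infinity. Then $Q$ is a positive polynomial of degree at most two on $\mathbb R^3$, and a similarity brings $g_Q$ to the form (5.4).

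If $\mathcal Z$ is not a point, then $W$ is Lorentzian of dimension $j+2$, with $j\in\{0,1,2\}$. Write $X=(z,y)\in W\oplus W^\perp$ with $\Lambda(z)=-1$ and $|y|=1$. This identifies $S^3\setminus\mathcal Z$ with $H^{j+1}\times S^{2-j}$, and $g_Q$ with $(g_H+g_S)/Q(y)$. We obtain (5.2), (5.3) and hyperbolic space.

Conversely, all the listed metrics are complete and are locally of the form $g_Q$. Finally, let $\tau_0$ be the scalar curvature of the numerator in (5.1)–(5.3). Then $\tau=Q\tau_0+2\Delta Q-\frac52|\nabla Q|^2/Q$, with derivatives taken in that metric. At the $i$-th coordinate vector this equals $4\sum_ja_j-10a_i$, which proves the last claim. ♢

**The case of two Killing fields.** To allow affine changes of $s$ and linear changes of $(x^1,x^2)$, we write (0.2) as
$$g=\frac{k^2ds^2}{4D}+\sum h_{ab}\,dx^adx^b,\qquad D=\det h,\quad k>0.\tag{5.5}$$
It is defined on $I\times\mathbb R^2$, where $I$ is a maximal open interval on which $h$ is positive definite. Each finite endpoint of $I$ is a zero of $D$. A multiple zero lies at infinite distance.

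At a simple zero, $h$ has rank one. Make this zero the left endpoint $s=0$, and choose linear coordinates $\phi,\psi$ with $\partial_\phi\in\ker h(0)$. Then
$$h=s\alpha\,d\phi^2+2s\beta\,d\phi\,d\psi+\gamma\,d\psi^2,$$
where $\alpha,\beta,\gamma$ are polynomials in $s$ and $\alpha(0),\gamma(0)>0$. There is a unique positive rescaling of $\phi$ after which
$$k^2=\alpha(0)^2\gamma(0).\tag{5.6}$$
We call the resulting vector $\partial_\phi$, defined up to sign, the *axis vector* of the endpoint. With $s=r^2$ and $z=re^{i\phi}$,
$$g=\alpha|dz|^2+\frac1{r^2}\Big(\frac{k^2}{\alpha\gamma-s\beta^2}-\alpha\Big)(r\,dr)^2+2\beta\,(r^2d\phi)\,d\psi+\gamma\,d\psi^2 .$$
By (5.6), when $\phi$ has period $2\pi$ this extends to an analytic Riemannian metric across the axis $z=0$. We obtain two kinds of complete simply connected Gray manifolds.

*Metrics on $\mathbb R^3$.* Suppose that $I$ is bounded and that at least one endpoint is a multiple zero of $D$. If the other endpoint is a simple zero, add an axis there as above. The resulting manifold $M(h,I)$ is diffeomorphic to $\mathbb R^3$. It is complete, since its ends in $s$ lie at infinite distance and translations in $x$ are isometries. Here $\deg D\geq3$, so $\tau$ is not constant. An example is $h=\operatorname{diag}(s^2,1-s)$, $I=(0,1)$.

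*Metrics on $S^3$.* Suppose that both endpoints are simple zeros, with independent axis vectors. Take $I=(0,1)$, and let the axis vectors at $0$ and $1$ be $\partial_\phi$ and $\partial_\psi$. Then $h(0)=l_2^2d\psi^2$ and $h(1)=l_1^2d\phi^2$ for some $l_1,l_2>0$. Condition (5.6) at the two endpoints gives
$$\begin{aligned}g&=\frac{k^2ds^2}{4\det h}+h,\\
h&=s\Big(l_1^2s+\frac k{l_2}(1-s)\Big)d\phi^2+2q\,s(1-s)\,d\phi\,d\psi+(1-s)\Big(l_2^2(1-s)+\frac k{l_1}s\Big)d\psi^2\end{aligned}\tag{5.7}$$
with $q\in\mathbb R$. We have
$$\frac{\det h}{s(1-s)}=kl_1s^2+kl_2(1-s)^2+\Big(l_1^2l_2^2+\frac{k^2}{l_1l_2}-q^2\Big)s(1-s).$$
So $h$ is positive definite on $(0,1)$ exactly when
$$|q|<l_1l_2+\frac{k}{\sqrt{l_1l_2}}.\tag{5.8}$$
Conversely, for all $l_1,l_2,k>0$ and $q$ satisfying (5.8), formula (5.7) defines an analytic Gray metric on
$$S^3=\big\{(z_1,z_2)=(\sqrt s\,e^{i\phi},\sqrt{1-s}\,e^{i\psi})\big\}\subset\mathbb C^2 .$$
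Its volume is $2\pi^2k$, and its two axes have lengths $2\pi l_1$ and $2\pi l_2$. By Proposition 4.1, it is conformally flat only when $q=0$ and $k(l_1+l_2)=2l_1^2l_2^2$. Its scalar curvature is constant only when $l_1=l_2$ and $|q|=|l_1^2-k/l_1|$.

**6. Classification of complete Gray manifolds.** We use the following facts about analytic Riemannian manifolds [K-N, Chapter VI, Theorem 6.3 and Corollary 6.4]. Let $M'$ be simply connected and $M$ complete. Then an isometric immersion of a connected open subset of $M'$ into $M$ extends uniquely to $M'$. If both are complete, simply connected and of the same dimension, the extension is an isometry.

**Theorem 6.1.** *A complete simply connected Riemannian three-manifold is a Gray manifold if and only if it is isometric to one of the following:*

(a) *a space form or a space $E(\kappa,\theta)$;*

(b) *one of the conformally flat manifolds (5.1)–(5.4);*

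(c) *$S^3$ with a metric (5.7), subject to (5.8);*

(d) *one of the manifolds $M(h,I)$.*

*Proof.* We have seen that these are complete Gray manifolds. Conversely, let $M$ be a complete simply connected Gray three-manifold. It is analytic by Lemma 1.3. If $\tau$ is constant, Proposition 3.2 gives (a). If $M$ is conformally flat, Proposition 5.1 gives (a) or (b).

In the remaining case, Propositions 3.3 and 4.1 show that an open subset of $M$ is isometric to an open subset of (5.5), where $\deg D\ge3$ and $h_1,h_2$ are independent. The isometry extends to an isometric immersion $F:I\times\mathbb R^2\to M$.

The interval $I$ is bounded. Otherwise an $s$-line would reach infinity in finite length, because $\deg D\ge3$. Along it $\tau$ would be unbounded by (4.1), which is impossible in the complete manifold $M$.

If an endpoint of $I$ is a multiple zero of $D$, then $M$ is isometric to $M(h,I)$. If both endpoints are simple zeros with independent axis vectors, then $M$ is as in (c). It remains to exclude two simple zeros with parallel axis vectors $u_0,u_1$.

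Adding only the axis at the first endpoint produces a simply connected analytic manifold. By uniqueness of extensions, $F$ factors through an isometric immersion of this manifold. That immersion is injective near a point of the axis. Hence $2\pi$ is the least positive $t$ such that $F$ is invariant under translation by $tu_0$. The same holds for $u_1$, so $u_1=\pm u_0$.

Take $I=(0,1)$ and $u_0=\partial_\phi$. Then
$$h=\big(\gamma_0(1-s)+\gamma_1s\big)d\psi^2+s(1-s)H$$
with $H$ a constant symmetric matrix. Condition (5.6) at the two endpoints reads $k^2=H_{11}^2\gamma_0=H_{11}^2\gamma_1$. So $\gamma_0=\gamma_1$ and $h_1=-h_2$, contradicting the independence of $h_1,h_2$. ♢

**7. Compact Gray manifolds.**

**Theorem 7.1.** *A compact Riemannian three-manifold is a Gray manifold if and only if its universal cover is a space form, a space $E(\kappa,\theta)$, or one of the manifolds (5.1), (5.2), (5.3), (5.7).*

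*Proof.* By Theorem 6.1 we only have to show that $M(h,I)$, and (5.4) with some $a_i>0$, have no compact quotients.

In $M(h,I)$ we have $\dot\tau\neq0$ near a multiple zero of $D$, and that zero lies at infinite distance. So there are arbitrarily large balls that contain no critical point of $\tau$. This cannot happen in a cover of a compact manifold.

An isometry $f$ of (5.4) is a similarity of $\mathbb R^3$, by Liouville's theorem. If its ratio is $r$, then $Q\circ f=r^2Q$, where $Q=1+\sum a_ix_i^2$. Comparing minima gives $r=1$. So $Q$ is an unbounded function invariant under all isometries. ♢

We refer to [S] for the eight Thurston geometries and the spherical space forms. We count $S^3$ among the lens spaces.

**Theorem 7.2.** *Let $M$ be a compact three-manifold.*

(a) *$M$ carries a Gray metric if and only if it is modelled on a Thurston geometry other than Sol.*

(b) *$M$ carries a Gray metric of nonconstant scalar curvature if and only if it is a lens space, a prism manifold, or is modelled on $S^2\times\mathbb R$ or $H^2\times\mathbb R$.*

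*Proof.* We first prove necessity in both parts. Write $M=\tilde M/\Gamma$ and go through the list of Theorem 7.1. If $\tau$ is constant, then $\tilde M$ is a space form or some $E(\kappa,\theta)$. When the curvature is not constant, isometries of $E(\kappa,\theta)$ preserve the direction of $\xi$. So they preserve the standard Thurston metric obtained by rescaling $\xi$ and $\xi^\perp$. From now on assume that $\tau$ is not constant.

In the cases (5.2) and (5.3), Liouville's theorem shows that each isometry covers a Möbius transformation preserving $\mathcal Z$. This transformation preserves $W$ and $W^\perp$, hence also the product metric. So $M$ is modelled on $S^2\times\mathbb R$ or $H^2\times\mathbb R$.

In the case (5.1), $\Gamma$ is a finite group of Möbius transformations, so we may conjugate it into $O(4)$. Then $g=g_{S^3}/Q$, where $Q$ is a nonconstant $\Gamma$-invariant polynomial of degree at most two on $S^3$. Its harmonic part of degree one or two is nonzero and invariant. Thus $\Gamma$ preserves a line or a plane of $\mathbb R^4$. It acts freely on the unit sphere of that subspace, so it is cyclic and $M$ is a lens space.

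In the case (5.7), an isometry $f$ permutes the tori $s=\text{const}$, since almost all of them are components of level sets of $\tau$. It preserves the volume element $\frac k2\,ds\,d\phi\,d\psi$, so $s\circ f$ equals $s$ or $1-s$. It is affine on the flat tori and preserves the normal geodesics, so it acts by the same affine map of $(\phi,\psi)$ on every torus. The linear part of this map permutes the axis vectors up to sign. Hence $f$ is an orthogonal map of $\mathbb C^2$, and $M$ is spherical. A subgroup of $\Gamma$ of index at most two acts freely on the circle $s=0$, and so is cyclic. Therefore $M$ is a lens space or a prism manifold.

We turn to sufficiency. The seven model geometries other than Sol are space forms or spaces $E(\kappa,\theta)$, which proves (a). For (b) there are three cases.

The groups of the lens spaces and prism manifolds are conjugate into the group generated by the diagonal torus of $U(2)$ and the map $(z_1,z_2)\mapsto(z_2,z_1)$. This group preserves (5.7) for $l_1=l_2=k=1$ and $0<q<2$, and then $\tau$ is not constant.

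The four compact manifolds modelled on $S^2\times\mathbb R$ are quotients by groups that act on $S^2$ through $\pm\operatorname{id}$. They inherit every metric (5.2).

Let $M=(H^2\times\mathbb R)/\Gamma$. An element $f\in\Gamma$ acts on $\mathbb R$ by $t\mapsto\pm t+\omega(f)$. The relations of $\Gamma$ impose linear equations with integer coefficients on the values of $\omega$ on a finite generating set. So $\omega$ can be approximated by rational solutions. By the Ehresmann–Thurston principle [Th, Chapter 5], every representation close to the holonomy of a geometric structure on a compact manifold is the holonomy of another such structure on it. We may thus assume that $\omega$ is rational and, after rescaling $t$, that $\omega(\Gamma)\subset\pi\mathbb Z$. Then every metric (5.3) descends to $M$. ♢

A compact three-manifold is modelled on at most one geometry, and $\mathbb{RP}^3\#\mathbb{RP}^3$ is the only geometric one that is not prime [S]. So the two theorems have the following consequence.

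**Corollary 7.3.** *No compact Sol-manifold carries a Gray metric, and neither does any nontrivial connected sum of compact three-manifolds other than $\mathbb{RP}^3\#\mathbb{RP}^3$. On a compact hyperbolic or flat three-manifold every Gray metric has constant curvature. On a compact manifold modelled on $\mathrm{Nil}$ or $\widetilde{SL}_2\mathbb R$ every Gray metric is locally homogeneous.*
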